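\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A short classification of regular $t$-balanced Cayley maps on abelian groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Chen's classification of regular $t$-balanced Cayley maps on abelian groups, including the complete list for abelian $2$-groups. For $t\ne1$, such a map is determined by an ideal $J$ of $\Z[x]/(x^\ell+1)$ and a character of the two-element group $J/(x-1)J$, and a parity check decides which pairs occur. The argument treats both types and the anti-balanced case at once. It also yields families that are absent from the earlier list, so the theorem is proved in a corrected form.
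\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite abelian group, written additively, and let $\Omega=\{\omega_i\colon i\in\Z_m\}$ be a generating set of $m$ distinct nonzero elements with $\Omega=-\Omega$. Join each $g\in\Gamma$ to each $g+\omega_i$, and at every vertex let the arc labelled $\omega_{i+1}$ follow the arc labelled $\omega_i$. These rotations embed the graph in a closed oriented surface, giving the $m$-valent \emph{Cayley map} $\CM(\Gamma,\{\omega_i\})$.

An \emph{isomorphism} onto $\CM(\Gamma',\{\omega'_i\})$ is a graph isomorphism that respects the rotations. In other words, it is a bijection $F\colon\Gamma\to\Gamma'$ for which there is a function $\kappa\colon\Gamma\to\Z_m$ with
\begin{align}
F(g+\omega_i)=F(g)+\omega'_{i+\kappa(g)}\qquad\text{for all }g,i.\label{eq:iso}
\end{align}
A Cayley map is \emph{regular} if its automorphisms are transitive on arcs. It is \emph{$t$-balanced} if, for some $\ell$,
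\begin{align}
-\omega_i=\omega_{\ell+ti}\qquad\text{for all }i.\label{eq:bal}
\end{align}
We take $t=1$ (the \emph{balanced} case) or $1<t<m$; the case $t=m-1$ is called \emph{anti-balanced}. A regular $t$-balanced Cayley map is called a RBCM$_t$.

Applying (\ref{eq:bal}) twice gives
\begin{align}
t^2-1\equiv(t+1)\ell\equiv0\pmod m.\label{eq:par}
\end{align}
Put $d=(t-1,m)$ and $n=m/d$. Then $d\mid2\ell$, and shifting the indices by $j$ changes $\ell$ by $(t-1)j$. We may therefore assume that one of the following holds:
\begin{itemize}
\item[(I)] $d$ is even and $\ell=d/2$;
\item[(II)] $\ell=0$.
\end{itemize}
The map has \emph{type I} or \emph{type II} accordingly. Type II occurs exactly when $\Omega$ contains an involution.

\begin{rmk}
From now on $m$, $t$ and the type are fixed, subject to (\ref{eq:par}), and maps are compared within this class, as they are in \cite{Ch}. That paper normalises type II by $\ell=d$, which differs from our choice by a shift of indices.
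\end{rmk}

\v{S}koviera and \v{S}ir\'a\v{n} \cite{SS} (1992) characterised regular balanced Cayley maps, and Jajcay and \v{S}ir\'a\v{n} \cite{JS} (2002) characterised all regular Cayley maps by means of skew-morphisms. Conder, Jajcay and Tucker \cite{CJT} (2007) developed the theory of RBCM$_t$'s and settled the anti-balanced case on abelian groups. Classifications are also known for RBCM$_t$'s on dihedral groups (Kwak, Kwon and Feng \cite{KKF}, 2006) and cyclic groups (Kwon \cite{Kw}, 2013), and for all regular Cayley maps on cyclic groups (Conder and Tucker \cite{CT}, 2014) and elementary abelian groups (Du, Yu and Luo \cite{DYL}, 2022).

The closest work is that of Chen \cite{Ch} (2014), who encoded RBCM$_t$'s on abelian groups by ideals $Q$ of polynomial rings. Chen's main result lists the maps of type II, describes those of type I in terms of ideals containing $x^\ell+1$, and deduces a classification for abelian $2$-groups. The proof splits the quotient ring over the primes and over Hensel lifts of the factors of cyclotomic polynomials. It then solves the defining equations case by case, with separate arguments for type I, type II and $t=m-1$.

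We keep Chen's encoding, but find the ideals $Q$ without decomposing the ring. Let $J$ be the image of $Q$ modulo $x^\ell+1$. Evaluation at $x=1$ induces a homomorphism $J\to\Z_{2n}$, from which $Q$ can be recovered. This homomorphism vanishes on $(x-1)J$, a subgroup of index $2$ in $J$. So there are at most two ideals $Q$ for each $J$, and it remains only to check some parities. The result is Theorem \ref{thm:main}.

Section 2 treats the balanced case. Section 3 contains the facts we need about ideals. Section 4 proves the main theorem and reads off the explicit lists (Theorem \ref{thm:list} and Corollary \ref{cor:2}). As in \cite{Ch}, the answer is fully explicit for type II and for $2$-groups, while the general type I answer has an ideal of $\Z[x]/(x^\ell+1)$ as a parameter. The statements of \cite{Ch} need some corrections; in particular, its type I list is incomplete (Remark \ref{rmk:compare} and Example \ref{ex:new}). No result of the papers cited is used in our proofs.

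\medskip
\noindent\textbf{Notational convention}

Write $d=2^sd'$ with $d'$ odd. For $i\ge0$, let $[i]=1+x+\cdots+x^{i-1}$, so that $[0]=0$. Put
$$z=x^\ell+1,\qquad S=\Z[x]/(z).$$
In type II this means $z=2$ and $S=\Z_2[x]$. A polynomial and its images in quotient rings are denoted by the same symbol, except that we write $\bar f$ for the image of $f$ in $S$ when the distinction matters.

\section{Regular balanced Cayley maps on abelian groups}

The following facts are standard (see \cite{JS}, \cite{CJT} and \cite[Lemma 2.4]{KKF}). They hold for every $t$.

\begin{lem}\label{lem:basic}
Let $\M$ and $\M'$ be Cayley maps satisfying {\rm(\ref{eq:bal})} with the same $m,t,\ell$.

{\rm(a)} Every isomorphism $\M\to\M'$ satisfies $\kappa(g+\omega_i)=t\kappa(g)$.

{\rm(b)} $\M$ is regular if and only if it has an automorphism $\varphi$ with $\varphi(0)=0$ and $\kappa(0)=1$.

{\rm(c)} If $\M$ is regular, then $\M\cong\M'$ if and only if some group isomorphism sends $\omega_i$ to $\omega'_i$ for all $i$.
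\end{lem}

\begin{proof}
By (\ref{eq:iso}), $F(g)-F(g+\omega_i)=-\omega'_{i+\kappa(g)}=\omega'_{\ell+ti+t\kappa(g)}$. By (\ref{eq:iso}) at the vertex $g+\omega_i$, the same difference is $\omega'_{\ell+ti+\kappa(g+\omega_i)}$. This proves (a). Part (b) holds because translations are automorphisms. In (c), regularity lets us choose an isomorphism with $F(0)=0$ and $\kappa(0)=0$. Then $\kappa=0$ everywhere by (a), so $F$ is additive and $F(\omega_i)=\omega'_i$. The converse is clear.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 2.1]{Ch}}]\label{thm:bal}
Let $t=1$. The RBCM$_1$'s on abelian groups are, up to isomorphism and without repetition, the maps $\CM(S/I,\{x^i\})$, where $I$ is a proper ideal of finite index in $S$ modulo which $x$ has order $m$.
\end{thm}

\begin{proof}
In a RBCM$_1$, the automorphism $\varphi$ has $\kappa=1$ everywhere, so it is additive. Let $x$ act on $\Gamma$ as $\varphi$. Then $\omega_i=x^i\omega_0$ and $z\omega_0=0$, so $\Gamma\cong S/I$, where $I$ is the annihilator of $\omega_0$. The order of $x$ is $m$ because the $\omega_i$ are distinct. Conversely, for any such $I$ we have $-x^i=x^{\ell+i}$, and multiplication by $x$ serves as $\varphi$. Uniqueness follows from Lemma \ref{lem:basic}(c).
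\end{proof}

\section{Ideals of the ring $\Z[x]/(x^\ell+1)$}

The main theorem needs only the following lemma.

\begin{lem}\label{lem:two}
The element $x-1$ is not a zero divisor in $S$, and $S/(x-1)=\Z_2$. If $J$ is an ideal of finite index in $S$, then $(x-1)J$ has index $2$ in $J$. Moreover $J=(x-1)^kP$ for a unique $k\ge0$ and a unique ideal $P$ coprime to $x-1$.
\end{lem}

\begin{proof}
In type II, $S$ is a domain. In type I, $S$ is torsion-free and $x-1$ divides $1-x^\ell=2$. In both types $S/(x-1)=\Z_2$, since $z(1)=2$. Hence
$$|S:(x-1)J|=2\,|(x-1)S:(x-1)J|=2\,|S:J|.$$
For the last claim, divide $J$ by $x-1$ as long as possible. Each division halves the index, so we reach an ideal $P$ not contained in the maximal ideal $(x-1)$. Uniqueness follows by cancelling $x-1$.
\end{proof}

Let $\chi_J\colon J\to\Z_2$ be the homomorphism with kernel $(x-1)J$. The parity map $g\mapsto g(1)\bmod2$ on $J$ also kills $(x-1)J$. It is therefore equal to $\chi_J$ if $k=0$, and it is zero if $k>0$.

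To make the classification explicit for $2$-groups, we list the ideals of $2$-power index. In type I this is known in coding theory (Dinh \cite{Di}, S\u{a}l\u{a}gean \cite{Sa}), and it is the content of \cite[Theorem 3.7]{Ch}. Let $\Lambda$ be the set of irreducible factors of $x^{d'}-1$ in $\Z_2[x]$. For $\psi\in\Lambda$, let $\fp_\psi$ be the ideal $(2,\psi)$ of $S$, and let $o(\psi)$ be the order of $x$ modulo $\fp_\psi$. Note that $\fp_{x-1}=(x-1)$.

\begin{thm}\label{thm:ideal}
{\rm(a)} The ideals of $2$-power index in $S$ that contain $x^d-1$ are the products $I=\prod_{\psi\in\Lambda}\fp_\psi^{e_\psi}$, where $e_\psi\ge0$ in type I and $0\le e_\psi\le2^s$ in type II. The exponents are unique.

{\rm(b)} In type I, if $e=2^{s-1}a+b$ with $0\le b<2^{s-1}$, then as an additive group
$$S/\fp_\psi^e\cong(\Z_{2^{a+1}})^{b\deg\psi}\times(\Z_{2^a})^{(2^{s-1}-b)\deg\psi}.$$

{\rm(c)} The ideal $I$ is proper with $x$ of order $d$ in $S/I$ if and only if $\max e_\psi>2^{s-1}$ and $\operatorname{lcm}\{o(\psi)\colon e_\psi>0\}=d'$.
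\end{thm}

\begin{proof}
Put $\pi=x^{d'}-1$. In type II, (a) is unique factorisation applied to $x^d-1=\pi^{2^s}$.

In type I, $\pi$ divides $1-x^\ell=2$. So $\pi$ is not a zero divisor, and $S/(\pi)=\prod_\psi\Z_2[x]/(\psi)$ is a product of fields. Since $\pi^{2^{s-1}}\equiv x^\ell+1\pmod2$, we have $(\pi^{2^{s-1}})\subseteq(2)$. Both ideals have index $2^\ell$, so they are equal. Thus every ideal of $2$-power index contains some $\pi^j$. The finite ring $S/(\pi^j)$ is a product of local rings, one for each $\psi$. In each of them $\pi$ generates the maximal ideal, so every ideal is generated by a power of $\pi$. Also $(\pi^i)/(\pi^{i+1})\cong S/(\pi)$ for all $i$, so $|S:\fp_\psi^e|=2^{e\deg\psi}$. This gives (a). It also shows that $2^i(S/\fp_\psi^e)$ has order $2^{\max(e-2^{s-1}i,\,0)\deg\psi}$, which gives (b).

For (c), $\pi$ is nilpotent in $S/I$, so $1+\pi(S/I)$ is a $2$-group. The odd part of the order of $x$ is therefore its order modulo $I+(\pi)$, which is the stated least common multiple. If $s>0$, the $2$-part is $2^s$ exactly when $x^{d/2}-1\notin I$, and in both types $x^{d/2}-1$ generates $(\pi^{2^{s-1}})=\prod_\psi\fp_\psi^{2^{s-1}}$. If $s=0$, the inequality just says that $I$ is proper.
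\end{proof}

Theorems \ref{thm:bal} and \ref{thm:ideal} together list the RBCM$_1$'s on abelian $2$-groups.

\section{Classifying regular $t$-balanced Cayley maps on abelian groups (with $t\ne1$)}

\subsection{Standard form}

This subsection reproves the encoding of \cite[Theorem 4.1]{Ch}, with coefficients in $\Z$. Let $\mathcal{I}$ be the set of ideals $Q$ of finite index in $\Z[x]$ such that, in $R=\Z[x]/Q$,
\begin{gather}
x^{t-1}=1,\qquad z+[t-1]=0,\label{eq:rel}\\
[i]=0\iff m\mid i.\label{eq:dist}
\end{gather}

For any ideal $Q$, let $\Gamma_Q$ be the abelian group obtained from $R$ by adjoining $\omega$ with $2\omega=-[\ell]$, and put $\omega_i=\omega+[i]$. Condition (\ref{eq:dist}) gives $x^m=1$, and says that $\omega_i=\omega_j$ exactly when $i\equiv j\pmod m$. Given (\ref{eq:dist}), we claim that (\ref{eq:bal}) is equivalent to (\ref{eq:rel}).

Indeed, (\ref{eq:bal}) reads $[\ell+ti]+[i]=[\ell]$ for all $i\ge0$. This holds for $i=0$, so by taking differences it is equivalent to $x^{\ell+ti}[t]+x^i=0$ for all $i\ge0$. That in turn is equivalent to $x^\ell[t]+1=0$ and $x^{t-1}=1$. When $x^{t-1}=1$ we have $x[t-1]=[t-1]$, hence $x^\ell[t]+1=z+[t-1]$. This proves the claim.

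For $Q\in\mathcal{I}$ we thus have a $t$-balanced Cayley map $\M_Q=\CM(\Gamma_Q,\{\omega+[i]\})$.

\begin{thm}\label{thm:std}
For each $Q\in\mathcal{I}$ the map $\M_Q$ is regular. Every RBCM$_t$ on an abelian group is isomorphic to $\M_Q$ for exactly one $Q\in\mathcal{I}$.
\end{thm}

\begin{proof}
Define a bijection of $\Gamma_Q$ by $\varphi(f)=xf$ and $\varphi(\omega+f)=\omega+1+xf$ for $f\in R$. If $g\in R$, then $\varphi(g+\omega_i)=\varphi(g)+\omega_{i+1}$. If $g\notin R$, we apply this to $g+\omega_i\in R$ and the generator $-\omega_i=\omega_{\ell+ti}$, obtaining
$$\varphi(g)=\varphi(g+\omega_i)+\omega_{\ell+ti+1}=\varphi(g+\omega_i)-\omega_{i+t}.$$
So $\varphi$ is an automorphism with $\varphi(0)=0$ and $\kappa(0)=1$, and $\M_Q$ is regular.

Conversely, take a RBCM$_t$ with $\varphi$ as in Lemma \ref{lem:basic}(b). By Lemma \ref{lem:basic}(a), $\kappa$ equals $1$ on sums of an even number of generators, and $t$ on sums of an odd number. So the even sums form a subgroup $\Gamma^+$ of index $2$, generated by the differences $\omega_i-\omega_j$. For $g\in\Gamma^+$,
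$$\varphi(g+\omega_i-\omega_j)=\varphi(g)+\omega_{i+1}+\omega_{\ell+tj+t}=\varphi(g)+\omega_{i+1}-\omega_{j+1}.$$
Hence $\varphi$ restricts to an endomorphism of $\Gamma^+$. Let $x$ act as this endomorphism. Then $\omega_{i+1}-\omega_i=x^i(\omega_1-\omega_0)$, so $\Gamma^+=\Z[x]/Q$, where $Q$ is the annihilator of $\omega_1-\omega_0$. Under this identification $\omega_i=\omega_0+[i]$ and $2\omega_0=\omega_0-\omega_\ell=-[\ell]$. Thus $\Gamma=\Gamma_Q$, and $Q\in\mathcal{I}$ by the discussion above. Finally, $Q$ is the set of linear relations among the $\omega_{i+1}-\omega_i$, so it is unique by Lemma \ref{lem:basic}(c).
\end{proof}

\subsection{The main theorem}

Put $u=(t-1)/d$, which is coprime to $n$. By (\ref{eq:par}), $n\mid u(t+1)$, so $v=(t+1)/n$ is an integer, and
\begin{align}
nv-du=2.\label{eq:uv}
\end{align}
In type I, $v$ is even, because $m$ divides $(t+1)\ell=mv/2$.

Call an ideal $J$ of finite index in $S$ \emph{admissible} if $[i]\in J\iff d\mid i$. Equivalently, $x$ has order $d$ modulo $(x-1)J$. For any $J$ of finite index and any $\eps\in\{0,1\}$, define
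$$Q(J,\eps)=\{f\in\Z[x]\colon \bar f\in J,\ \ f(1)\equiv\eps n\chi_J(\bar f)\pmod{2n}\}.$$
This additive group is closed under multiplication by $x$, so it is an ideal.

\begin{thm}\label{thm:main}
The RBCM$_t$'s on abelian groups are, up to isomorphism and without repetition, the maps $\M_{Q(J,\eps)}$, where $J=(x-1)^kP$ is admissible, $P$ is coprime to $x-1$, and:
\begin{itemize}
\item[\rm(a)] for $n$ odd, $\eps=1$ if $k=0$, and $\eps=0$ if $k>0$;
\item[\rm(b)] for $n$ even and type I, $k\ge1$ and $\eps$ is arbitrary;
\item[\rm(c)] for $n$ even and type II, $k=2^s-1$ and $\eps\equiv v\pmod2$.
\end{itemize}
The underlying group has order $2n\,|S:J|$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:std} it suffices to determine $\mathcal{I}$.

\smallskip
\emph{Step 1. An ideal $Q$ belongs to $\mathcal{I}$ if and only if}
\begin{itemize}
\item[(i)] \emph{$(x-1)z\in Q$, and $z$ has additive order $n$ in $R=\Z[x]/Q$;}
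\item[(ii)] \emph{the image $J$ of $Q$ in $S$ is admissible;}
\item[(iii)] \emph{$[m]$ and $z+[t-1]$ lie in $Q$.}
\end{itemize}
Either side implies (\ref{eq:rel}) and $[m]=0$, so assume these. Then $x^d=1$ in $R$, whence $[jd]=j[d]$, $n[d]=0$ and $z=-u[d]$. Therefore $z$ and $[d]$ generate the same additive group, and this group is the ideal $zR$, since $xz=z$. As $R/zR=S/J$, the ideal $Q$ has finite index if and only if $J$ does. Also $[i]\in J$ if and only if $[i]=[jd]$ in $R$ for some $j$.

If (\ref{eq:dist}) holds, then $[d]$ has order $n$, and $[i]=[jd]$ forces $d\mid i$. This gives (i) and (ii). Conversely, under (i) and (ii), $[i]=0$ forces $i=jd$ with $n\mid j$, which is (\ref{eq:dist}). In this situation $|R|=n\,|S:J|$.

\smallskip
\emph{Step 2. The ideals satisfying {\rm(i)} whose image is a given ideal $J$ of finite index are the $Q(J,\eps)$ with}
\begin{align}
\eps n\text{ is odd}\iff k=0.\label{eq:parity}
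\end{align}
Condition (i) says that $gz\in Q$ exactly when $n\mid g(1)$. Since $z(1)=2$, this means that a multiple of $z$ lies in $Q$ exactly when its value at $1$ is divisible by $2n$. Hence $h(\bar f)=f(1)$, for $f\in Q$, is a well-defined homomorphism $J\to\Z_{2n}$, and
$$Q=\{f\colon\bar f\in J,\ f(1)\equiv h(\bar f)\pmod{2n}\}.$$
(This is the idea of Goursat's lemma.) Clearly $h$ vanishes on $(x-1)J$. By Lemma \ref{lem:two}, $h=\eps n\chi_J$ for a unique $\eps$, so $Q=Q(J,\eps)$.

Conversely, every $Q(J,\eps)$ satisfies (i). The lifts of $g\in J$ to $\Z[x]$ take, at $x=1$, all integer values of one parity. So $Q(J,\eps)$ maps onto $J$ if and only if $\eps n\chi_J$ is the parity map on $J$. By the observation after Lemma \ref{lem:two}, this is (\ref{eq:parity}).

\smallskip
\emph{Step 3. Condition {\rm(iii)}.} Let $J$ be admissible, assume (\ref{eq:parity}), and put $\delta=\eps\chi_J([d])$. The polynomials $[m]$ and $z+[t-1]$ have values $nd$ and $nv$ at $1$. Their images in $S$ lie in $J$, and are congruent to $n[d]$ and $u[d]$ modulo $(x-1)J$. So (iii) is equivalent to
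\begin{align}
d\equiv n\delta,\qquad v\equiv u\delta\pmod2.\label{eq:delta}
\end{align}

In type I, $[d]=[\ell]z$ vanishes in $S$, so $\delta=0$. As $d$ and $v$ are even, (\ref{eq:delta}) always holds. Only (\ref{eq:parity}) remains, and it gives (a) and (b).

In type II, $x-1$ divides $[d]$ exactly $2^s-1$ times in $\Z_2[x]$. So $k\le2^s-1$, and $\delta=1$ if and only if $\eps=1$ and $k=2^s-1$.

If $n$ is odd, then $\eps=1$ exactly when $k=0$, so $\delta=1$ exactly when $s=0$. Thus $\delta\equiv d\pmod 2$, and (\ref{eq:delta}) follows from (\ref{eq:uv}). This gives (a).

If $n$ is even, then $u$ is odd and $d$ is even by (\ref{eq:uv}). Now (\ref{eq:parity}) says $k\ge1$, and (\ref{eq:delta}) says $\delta\equiv v\pmod2$. For $v$ odd, this means $\eps=1$ and $k=2^s-1$. For $v$ even, (\ref{eq:uv}) gives $s=1$, so $k=1=2^s-1$, and the condition is $\eps=0$. This gives (c).
\end{proof}

\subsection{Explicit forms}

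We now put coordinates on these maps. Let $Q=Q(J,\eps)$ be as in Theorem \ref{thm:main}.

Suppose first that $n$ is odd. The congruence defining $Q$ holds modulo $2$ automatically, so it reduces to $n\mid f(1)$. Comparing orders gives $R=\Z_n\times S/J$. The assignments
$$f\mapsto(2f(1),(x-1)\bar f),\qquad\omega\mapsto(-\ell,1)$$
respect $2\omega=-[\ell]$, because $2=1-x^\ell$ in $S$. They carry $R$ isomorphically onto a subgroup of index $2$ in $\Z_n\times S/(x-1)J$, and $\omega$ outside it. So they identify $\Gamma_Q$ with this group, and $\omega_i$ with $(2i-\ell,x^i)$.

Suppose next that $n$ is even. Put $J_0=(x-1)^kS$, $Q_0=Q(J_0,\eps)$ and $R_0=\Z[x]/Q_0$. Since $J=J_0\cap P$ and $\chi_J$ is the restriction of $\chi_{J_0}$, the ideal $Q$ is the intersection of $Q_0$ with the preimage of $P$. These two ideals are coprime, as $(x-1)^{k+1}\in Q_0$. Hence $R=R_0\times S/P$. The assignments $(f,g)\mapsto(f,(x-1)g)$ and $\omega\mapsto(\omega,1)$ then identify $\Gamma_Q$ with $\Gamma_{Q_0}\times S/P$, and $\omega_i$ with $(\omega+[i],x^i)$. It remains to compute $R_0$.

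In type I, $v$ is even, so $s=1$ by (\ref{eq:uv}), and $\ell$ is odd. Substituting $x=-1$ maps $S/(x-1)^j$ onto $\Z_{2^j}$, bijectively since both have order $2^j$. So $f\in Q_0$ if and only if $(f(1),f(-1))$ is an integer combination of $(2n,0)$ and $(\eps n,2^k)$. Thus
\begin{align}
R_0=\Z[x]\big/\big(x^2-1,\ n(1+x),\ 2^{k-1}(1-x)+\tfrac{\eps n}{2}(1+x)\big).\label{eq:RI}
\end{align}

In type II,
$$Q_0=\big(2n,\ 2(x-1),\ (x-1)^{2^s-1}+\eps n\big).$$
Indeed, the three elements lie in $Q_0$, the first two generate $Q_0\cap(2)$, and the third generates $J_0$. If $s>1$, then (\ref{eq:uv}) shows that $n\equiv2\pmod4$ and $\eps=1$. Writing the image of $x$ on the right, we obtain
\begin{align}
R_0=\begin{cases}
\Z_{2n},\quad x=1,& s=1,\ v\text{ even},\\
\Z_{2n},\quad x=n+1,& s=1,\ v\text{ odd},\\
\Z_{n/2}\times\Z_4[x]/\big((x-1)^{2^s-1}+2,\ 2(x-1)\big),\quad x=(1,x),& s>1.
\end{cases}\label{eq:RII}
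\end{align}
Here $\Gamma_{Q_0}=R_0\times\Z_2$, since $2\omega=0$.

In both types $x$ has order $2^s$ modulo $(x-1)^{k+1}$. So $J$ is admissible exactly when $P$ has finite index and
\begin{align}
\text{the order of $x$ modulo $P$ divides $d$ and is a multiple of $d'$.}\label{eq:P}
\end{align}
We have proved the following.

\begin{thm}\label{thm:list}
Let $1<t<m$. The RBCM$_t$'s on abelian groups are, up to isomorphism and without repetition, the following maps.
\begin{itemize}
\item[\rm(a)] For $n$ odd and either type,
$$\CM\big(\Z_n\times S/I,\ \{(2i-\ell,x^i)\}\big),$$
where $I\subseteq(x-1)$ is an ideal of finite index modulo which $x$ has order $d$.
\item[\rm(b)] For $n$ even and type I,
$$\CM\big(\langle R_0,\omega\mid2\omega=-[\ell]\rangle\times S/P,\ \{(\omega+[i],x^i)\}\big),$$
where $R_0$ is given by {\rm(\ref{eq:RI})} with $k\ge1$ and $\eps\in\{0,1\}$.
\item[\rm(c)] For $n$ even and type II,
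$$\CM\big(R_0\times\Z_2\times S/P,\ \{([i],1,x^i)\}\big),$$
where $R_0$ is given by {\rm(\ref{eq:RII})}.
\end{itemize}
In {\rm(b)} and {\rm(c)}, $P$ is any ideal of finite index that is coprime to $x-1$ and satisfies {\rm(\ref{eq:P})}.
\end{thm}

In type II the ideals $I$ and $P$ are generated by divisors of $x^d-1$ in $\Z_2[x]$. The group then has exponent $2n$, because $\Gamma_Q=R\times\Z_2$ and $z=2$ has order $n$ in $R$.

Since $|\Gamma_Q|=2n\,|S:J|$ and $n>1$, Theorem \ref{thm:ideal} gives the classification for $2$-groups.

\begin{cor}\label{cor:2}
Let $1<t<m$. RBCM$_t$'s on abelian $2$-groups exist if and only if $n$ is a power of $2$. They are then the maps of Theorem {\rm\ref{thm:list}(b)} or {\rm(c)}, according to the type, with
$$P=\prod_{\psi\in\Lambda\setminus\{x-1\}}\fp_\psi^{e_\psi},\qquad\operatorname{lcm}\{o(\psi)\colon e_\psi>0\}=d'.$$
Here $e_\psi\ge0$ in type I, $0\le e_\psi\le2^s$ in type II, and the empty least common multiple is $1$. Different parameters give non-isomorphic maps.
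\end{cor}

\begin{exmp}
Let $t=m-1$, so that $d\le2$. In type II there is a single map, $\CM(\Z_m\times\Z_2,\{(i,1)\})$. In type I we have $S=\Z$ and $x=-1$, and the admissible ideals are $J=(j)$ with $j\ge2$. If $n$ is odd, each $j$ gives one map. If $n$ is even, each even $j$ gives two maps and odd $j$ gives none. This is the case treated in \cite{CJT} and \cite[Section 4.2]{Ch}.
\end{exmp}

\begin{rmk}\label{rmk:compare}
We compare Theorem \ref{thm:list} with the arXiv text of \cite{Ch}, whose coordinates differ from ours.

The cases (a)--(d) of the type II list \cite[Theorem 4.5]{Ch} correspond to $n$ odd and to the third, first and second lines of (\ref{eq:RII}). Case (a) of the type I list \cite[Theorem 4.2]{Ch} corresponds to $n$ odd.

For type I with $n$ even, put $y=1+x$ in (\ref{eq:RI}). The additive group of $R_0$ is generated by $1$ and $y$, with relations $ny=0$ and $2^k+(\eps n/2-2^{k-1})y=0$. It is cyclic exactly when $\eps n/2+2^{k-1}$ is odd, that is, when
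$$k\ge2,\ \eps=1,\ 4\nmid n;\qquad\text{or}\qquad k=1,\ \eps=0;\qquad\text{or}\qquad k=1,\ \eps=1,\ 4\mid n.$$
Then $R_0=\Z_{2^kn}$, the element $x$ is an integer $a$, and $\Gamma_{Q_0}=\Z_{2^{k+1}n}$ with $\omega+[i]=2[i](a)-[\ell](a)$. These are cases (b), (c), (d) of \cite[Theorem 4.2]{Ch}.

Our statements depart from those of \cite{Ch} in three main respects.
\begin{itemize}
\item[(1)] The type I maps with $R_0$ non-cyclic are missing from \cite[Theorem 4.2 and Corollary 4.3]{Ch}. That corollary also omits the first cyclic family.
\item[(2)] Case (a) of \cite[Theorem 4.2]{Ch} uses an element $\beta$ with $2\beta=[\ell]$, which need not exist (take $m=12$, $t=5$, $J=(2)$). Theorem \ref{thm:list}(a) replaces it.
\item[(3)] The requirement that $x$ have order $d$ belongs to $(x-1)J$, not to $P$ alone. For instance, the type II map with $m=8$, $t=5$ has $P=S$.
\end{itemize}
\end{rmk}

\begin{exmp}\label{ex:new}
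Take $m=12$, $t=7$, $\ell=3$, so that $n=2$, and choose $k=\eps=1$ and $P=(2,x^2+x+1)$. With $\zeta$ a generator of $\mathbb{F}_4^\times$, the map is
$$\CM\big(\Z_2\times\Z_4\times\mathbb{F}_4,\ \{(\lceil i/2\rceil,(-1)^i,\zeta^i)\}\big).$$
One checks directly that $-\omega_i=\omega_{3+7i}$, and that the automorphism $(a,2b,f)\mapsto(a+b,2b,\zeta f)$ of $\Gamma^+$ sends each $\omega_{i+1}-\omega_i$ to the next. So this is a type I RBCM$_7$ on a group of exponent $4$. For these $m$ and $t$, every group listed in \cite[Theorem 4.2]{Ch} has an element of order $8$.
\end{exmp}

\end{document}
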